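\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{\textbf{Theorem}}
\newtheorem{COR}[THM]{\textbf{Corollary}}
\newtheorem{LEM}[THM]{\textbf{Lemma}}
\newtheorem{CLA}{\textbf{Claim}}
\newtheorem{FAC}{\textbf{Fact}}
\newcommand{\pf}{\noindent\textbf{Proof}.\quad}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{A sharp bound on the 2-factor deficiency of $\frac32$-tough plane triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
Shan answered a question of Owens by constructing a $\frac32$-tough plane triangulation with no 2-factor. We determine how far such a triangulation can be from having a 2-factor, in terms of its vertices of degree 3. The deficiency of a graph is the least number of paths in a partition of its vertex set into paths and cycles. We prove that a $\frac32$-tough plane triangulation of deficiency $d\ge1$ has at least $20d+16$ vertices of degree 3, and we attain this bound for every $d\ge 1$ and every order $n\ge 223d+192$. Thus the deficiency can be linear in the order. Moreover, having at most 35 vertices of degree 3 forces a 2-factor, while having 36 does not. We also show that the class of $\frac32$-tough plane triangulations has shortness exponent less than 1.

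\section{Introduction}

All graphs are finite, and are simple unless they are called multigraphs. We write $n(G)$, $e(G)$ and $c(G)$ for the numbers of vertices, edges and components of a graph $G$, and $\deg_G(v)$ for the degree of a vertex $v$. For $W\subseteq V(G)$, let $e(W)$ be the number of edges of the induced subgraph $G[W]$. For disjoint vertex sets or subgraphs $A$ and $B$, let $e_G(A,B)$ be the number of edges between them. Indices along a cycle are read modulo its length.

A graph $G$ is \emph{$t$-tough} if $|W|\ge t\cdot c(G-W)$ whenever $c(G-W)\ge2$. Chv\'atal~\cite{Ch} introduced this notion and conjectured that large enough toughness forces a hamiltonian cycle. For planar graphs any toughness above $\frac32$ suffices, because Tutte~\cite{Tu56} proved that 4-connected planar graphs are hamiltonian. On the other side, Owens~\cite{Ow} found plane triangulations of toughness $\frac32-o(1)$ with no \emph{2-factor}, that is, no spanning 2-regular subgraph. The value $\frac32$ itself, asked about by Owens and by Bauer, Broersma and Schmeichel~\cite{BBS}, was settled by Shan~\cite{Sh25}. She constructed a $\frac32$-tough plane triangulation on 838 vertices with no 2-factor.

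Call two vertices of degree 3 with a common neighbor a \emph{close pair}. Hao, Ma, Shan and Yang~\cite{HMSY} proved that a $\frac32$-tough plane triangulation with no close pair has a 2-factor. Shan~\cite{Sh26} then showed that such a triangulation need not be hamiltonian, even when its vertices of degree 3 are arbitrarily far apart.

It is natural to ask how badly a 2-factor can fail to exist, and how many close pairs the failure requires. The \emph{deficiency} of $G$ is
\[
\df(G)=n(G)-\max\{e(F): F\subseteq G \text{ has maximum degree at most } 2\}.
\]
Equivalently, it is the least number of paths in a partition of $V(G)$ into paths and cycles. So $G$ has a 2-factor exactly when $\df(G)=0$. Every 2-regular subgraph misses at least $\df(G)$ vertices, and $G$ has no hamiltonian path if $\df(G)\ge2$.

\begin{THM}\label{main}
For all integers $d\ge1$ and $n\ge 223d+192$, there is a $\frac32$-tough plane triangulation of order $n$ and deficiency $d$ with exactly $20d+16$ vertices of degree 3.
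\end{THM}

The number $20d+16$ is the least possible for every $d$, by part (i) of the next theorem.

\begin{THM}\label{lower}
Let $G$ be a $\frac32$-tough plane triangulation with $\df(G)=d\ge1$. Then
\begin{enumerate}[(i)]
\item $G$ contains $10d+8$ pairwise disjoint close pairs; and
\item $n(G)\ge 136d+102$.
\end{enumerate}
\end{THM}

The case $d=1$ gives a sharp form of the results of both~\cite{Sh25} and~\cite{HMSY}.

\begin{COR}
A $\frac32$-tough plane triangulation has a 2-factor unless it contains 18 pairwise disjoint close pairs. In particular, it has a 2-factor if it has at most 35 vertices of degree 3. For every $n\ge415$, there is a $\frac32$-tough plane triangulation of order $n$ with 36 vertices of degree 3 and no 2-factor.
\end{COR}

It also follows that the largest deficiency of a $\frac32$-tough plane triangulation of order $n\ge 415$ lies between $\lfloor (n-192)/223\rfloor$ and $(n-102)/136$. So it is $\Theta(n)$, although we do not determine the constant. The smallest example with no 2-factor has between 238 and 415 vertices.

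Our construction also gives triangulations in which all cycles are short. The \emph{shortness exponent} of a class of graphs is the lower limit, as $n(G)\to\infty$ within the class, of $\log \operatorname{circ}(G)/\log n(G)$, where $\operatorname{circ}(G)$ is the length of a longest cycle. Harant~\cite{Ha} showed that it is less than 1 for $\frac32$-tough planar graphs. For triangulations, Harant and Owens~\cite{HO} and Kabela~\cite{Ka} obtained bounds below 1 at toughness $\frac54$. We reach toughness $\frac32$, the largest value at which this is possible.

\begin{THM}\label{short}
For every $k\ge1$, there is a $\frac32$-tough plane triangulation with at least $59^k$ vertices in which every cycle has length at most $9\cdot55^k$ and is at distance at least $k$ from some vertex. In particular, the shortness exponent of the $\frac32$-tough plane triangulations is at most $\log_{59}55<0.983$.
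\end{THM}

Georgakopoulos~\cite[Problem 1.12]{Ge} asked whether, for some $R$, every $\frac32$-tough plane triangulation has a cycle within distance $R$ of all vertices. Theorem~\ref{short} shows that the answer is no.

Section 2 collects the factor theorems we need and a counting condition that implies $\frac32$-toughness. Theorems~\ref{main}, \ref{lower} and~\ref{short} are proved in Sections 3, 4 and 5, respectively.

\section{Preliminary results}

Let $S$ and $T$ be disjoint vertex sets of a graph $G$. For a component $D$ of $G-(S\cup T)$, put $\ell(D)=e_G(D,T)$, and call $D$ \emph{odd} or \emph{even} according to the parity of $\ell(D)$. With $c(S,T)$ the number of odd components, let
\[
\delta(S,T)=2|S|-2|T|+\sum_{t\in T}\deg_{G-S}(t)-c(S,T).
\]
This number is always even. We use the deficiency versions of Tutte's theorems on 2-factors and on perfect matchings.

\begin{THM}[Tutte~\cite{Tu52}, Lov\'asz~\cite{Lo}]\label{tutte}
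For every graph $G$, the minimum of $\delta(S,T)$ over all disjoint $S,T\subseteq V(G)$ equals $-2\df(G)$.
\end{THM}

\begin{THM}[Berge~\cite{Be}]\label{berge}
Every multigraph $H$ has a vertex set $X$ such that a maximum matching of $H$ has size $|X|+\sum_Q\lfloor n(Q)/2\rfloor$, where $Q$ ranges over the components of $H-X$.
\end{THM}

The next lemma is a variant of~\cite[Lemma 3.2]{KS}.

\begin{LEM}\label{barrier}
Choose $(S,T)$ with $\delta(S,T)$ minimum, then with $|T|$ minimum, and then with $|S|$ maximum. Let $U=V(G)\setminus(S\cup T)$. Then $T$ is independent, and the neighbors in $U$ of any vertex of $T$ lie in distinct odd components of $G[U]$. Moreover, each vertex of $U$ has at most one neighbor in $T$.
\end{LEM}

\pf Suppose $t\in T$ has neighbors in exactly $r$ odd components. Moving $t$ to $U$ raises $\delta$ by at most $2-\deg_{G-S}(t)+r$. By our choice and by parity, it raises $\delta$ by at least 2. So $\deg_{G-S}(t)\le r$, which gives the first two assertions. Moving $u\in U$ to $S$ raises $\delta$ by at most $3-e_G(u,T)$ and by at least 2, which gives the last.
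\qed

\medskip

A \emph{disc} is a 2-connected plane graph whose bounded faces are triangles. Let $W$ be a vertex set in a plane triangulation or in a disc. Let $f(W)$ be the number of faces all of whose vertices are in $W$; in a disc, the outer face is never counted. Define
\[
\chi(W)=|W|-e(W)+f(W)\qquad\text{and}\qquad \psi(W)=2|W|+3\chi(W).
\]
A single vertex has $\psi=5$. The triangulation or disc is \emph{sparse} if $\psi(W)\ge6$ whenever $|W|\ge2$.

\begin{LEM}\label{tough}
Every sparse plane triangulation is $\frac32$-tough.
\end{LEM}

\pf Let $c(G-W)\ge2$. Each face of $G[W]$ contains at most one component of $G-W$ (see also~\cite{Di}). Indeed, a curve avoiding $G[W]$ passes from one triangle of $G$ to the next through a vertex outside $W$ or an edge with an end outside $W$, and the vertices of a triangle are pairwise adjacent. Also, $f(W)$ of the faces of $G[W]$ contain no vertex. Let $W_1,\dots,W_m$ be the vertex sets of the components of $G[W]$. Euler's formula gives
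\[
c(G-W)\le 1+m-|W|+e(W)-f(W)=1+\sum_{i=1}^m\big(1-\chi(W_i)\big).
\]
The $i$th summand is 0 if $|W_i|=1$, and is at most $\frac23|W_i|-1$ otherwise. The second case occurs at least once, so $c(G-W)\le\frac23|W|$.
\qed

\medskip

The \emph{arcs} of $W$ on a cycle $C$ are the components of $C[W\cap V(C)]$ if $V(C)\not\subseteq W$. If $V(C)\subseteq W$, there are no arcs. The \emph{link} of a vertex of a triangulation, or of an inner vertex of a disc, is the cycle formed by its neighbors. The following is immediate from the definitions.

\begin{FAC}\label{arcs}
\begin{enumerate}[(i)]
\item If $v\notin W$ and $W$ has $\alpha$ arcs on the link of $v$, then $\psi(W\cup\{v\})=\psi(W)+5-3\alpha$.
\item Let $C$ be an induced cycle that bounds no counted face. Then $\psi(V(C))=2n(C)$. If $A\subsetneq V(C)$ has arcs of orders $m_1,m_2,\dots$, then $\psi(A)=\sum_i(2m_i+3)$.
\end{enumerate}
\end{FAC}

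A disc $D$ with outer cycle $C\ne D$ is \emph{safe} if it is sparse, $C$ is induced, and $\psi(W)\ge\psi(W\cap V(C))$ for every $W\subseteq V(D)$. Given a disc $J$ with outer cycle $x_1\dots x_\ell x_1$, let $J^+$ be obtained by surrounding $J$ with a new cycle $a_1\dots a_\ell a_1$ and adding all edges $a_ix_i$ and $x_ia_{i+1}$. For $\ell=3$, this collar is used in~\cite{Ka,Sh26}.

\begin{LEM}\label{collar}
Let $J$ be a disc whose outer cycle has length $\ell$. Then $J^+$ is safe in each of the following cases:
\begin{enumerate}[(a)]
\item $J$ is safe;
\item $J$ is a wheel and $\ell\le7$;
\item $J$ is a 5-cycle with two chords;
\item $J$ is sparse and $\ell\le4$.
\end{enumerate}
\end{LEM}

\pf In (b) and (c), every nonempty $X\subseteq V(J)$ has $\chi(X)\ge1$, except for the rim of the wheel, which has $\psi=2\ell$. So $J$ is sparse in all four cases.

Write $W\subseteq V(J^+)$ as $A\cup X$, where $X=W\cap V(J)$ and $A=W\setminus X$. A \emph{run} is an arc of $W$ with at least two vertices on the cycle $a_1x_1a_2x_2\dots a_\ell x_\ell a_1$. Let $\beta$ be the number of runs. The faces of the collar are the triples of consecutive vertices of this cycle, so
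\[
\psi(W)=\psi(A)+\psi(X)-3\beta .
\]
We first show that $\psi(X)\ge3\beta$. Every run meets exactly one arc of $X$ on the outer cycle of $J$, unless $X$ contains that whole cycle. If a run contains just one vertex $x_i$ of $X$, then $x_{i-1}\notin X$ or $x_{i+1}\notin X$. Hence an arc of order $m$ meets at most $\lfloor m/2\rfloor+1$ runs, and $\beta\le\ell/2$ if $X$ contains the whole cycle. Let $m_1,m_2,\dots$ be the orders of the arcs.

In case (a), and in case (b) when $X$ avoids the hub, Fact~\ref{arcs}(ii) gives $\psi(X)\ge\sum(2m_i+3)\ge3\beta$ or $\psi(X)\ge2\ell\ge3\beta$. Suppose that $X$ contains the hub in case (b). If $X=V(J)$, then $\psi(X)=5+2\ell\ge 3\beta$. Otherwise $\psi(X)=5+2\sum m_i$. Since $3\lfloor m/2\rfloor+3-2m\le\frac23(m+1)$ for all $m\ge1$, and $\sum(m_i+1)\le7$, we get $3\beta-2\sum m_i\le\frac{14}3<5$. In case (c), we have $\beta\le\min\{3,|X|\}$, and $\psi(X)\ge2|X|+3$ for $X\neq\emptyset$. In case (d), we have $\beta\le\min\{2,|X|\}$ and $J$ is sparse. So $\psi(X)\ge3\beta$, and hence $\psi(W)\ge\psi(A)$, in every case.

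Now let $|W|\ge2$. If $|A|\ge2$, then $\psi(W)\ge\psi(A)\ge6$. If $|A|=1$, then $\beta\le1$ and $\psi(W)\ge5+5-3$. If $A=\emptyset$, then $\psi(W)\ge6$ because $J$ is sparse.
\qed

\section{Proof of Theorem~\ref{main}}

As in~\cite{Sh25}, the odd components of $G-(S\cup T)$ will be triangles and larger near triangulations, and the vertices of degree 3 will be placed around triples of vertices of $S$. We describe the construction by a plane graph on $S$. This reduces toughness to a count that can be checked by induction.

\medskip
\noindent{\bf Step 1}: From a frame to a triangulation.
\medskip

A \emph{frame} is a 2-connected plane graph $P$ whose faces are colored white, red and black, so that the white and red faces are triangles and every edge lies on a white face. We build a plane triangulation $G(P)$ as follows.
\begin{enumerate}[(i)]
\item In each white or black face $F$, with boundary $s_1\dots s_\ell s_1$, place a disc $D_F$ with outer cycle $a_1\dots a_\ell a_1$, and join each $a_i$ to $s_i$ and $s_{i+1}$. We say that $a_i$ \emph{guards} the edge $s_is_{i+1}$. The disc $D_F$ is a triangle if $F$ is white, and is a safe disc if $F$ is black.
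\item In each red face choose one edge, and say that the opposite vertex of the face guards it.
\item Let $e=ss'$ be an edge of $P$. If $e$ has two guards $u$ and $a$, delete $e$ and add a vertex $t_e$ adjacent to $s,u,s',a$. If $e$ has only one guard $u$, keep $e$ and add a vertex $t_e$ adjacent to $s,u,s'$.
\end{enumerate}
See Figure~\ref{fig}(a). Put $S=V(P)$ and $T=\{t_e:e\in E(P)\}$. The set $T$ is independent, and it has two vertices of degree 3 for each red face.

\begin{figure}[!htb]
\centering
\begin{tikzpicture}[scale=1.15,
 w/.style={draw,circle,fill=white,minimum size=0.45cm,inner sep=0.5pt},
 b/.style={draw,circle,fill=black,minimum size=0.2cm,inner sep=0pt}]
\node[w] (s1) at (0,0) {$s$}; \node[w] (s2) at (1,1.5) {$a$}; \node[w] (s3) at (2,0) {$s'$};
\node[w] (u) at (1,-0.9) {$u$}; \node[w] (u1) at (-0.6,1.5) {}; \node[w] (u2) at (2.6,1.5) {};
\node[b] (t) at (1,0) {}; \node[b] (t1) at (0.1,1) {}; \node[b] (t2) at (1.9,1) {};
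\draw (s1)--(s2)--(s3)--(u)--(s1)--(u1)--(s2)--(u2)--(s3);
\draw (t)--(s1) (t)--(s2) (t)--(s3) (t)--(u);
\draw (t1)--(s1) (t1)--(s2) (t1)--(u1) (t2)--(s3) (t2)--(s2) (t2)--(u2);
\node at (1,-1.5) {(a)};
\begin{scope}[shift={(5,0.3)}]
\fill[black!15] (0,0)--(2,0)--(1,-1.2)--cycle;
\fill[black!15] (2,0)--(1,1.2)--(3,1.2)--cycle;
\draw (0,0)--(1,-1.2)--(2,0);
\node[w] (A) at (0,0) {$a$}; \node[w] (B) at (2,0) {$b$};
\node[w] (P) at (1,1.2) {$p$}; \node[w] (Q) at (3,1.2) {$q$};
\draw (A)--(B)--(P)--(A); \draw[very thick] (P)--(Q)--(B);
\node at (1.5,-1.8) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) A red face $sas'$ as it appears in $G(P)$, with the vertices of $T$ filled. (b) Growing a cluster, with the red triangles shaded and the two new ports in bold.}
\label{fig}
\end{figure}

For $Z\subseteq S$ and a face $F$ of $P$, let $r_F(Z)=\max\{0,|Z\cap V(F)|-1\}$. Let $b(Z)$ be the number of edges of $P[Z]$ that lie on black faces, and define
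\[
w(Z)=3\sum_{F\text{ red}}r_F(Z)+\sum_{F\text{ white}}r_F(Z)+b(Z).
\]
The frame is \emph{good} if $w(Z)\le5|Z|-6$ whenever $|Z|\ge2$.

\begin{CLA}\label{key}
Let $P$ be a good frame, and let $W\subseteq V(G(P))$ with $|W|\ge2$. Suppose $W$ contains no $t_e$ for which $e$ lies on two white faces. Then $\psi(W)\ge6$.
\end{CLA}

\pf Let $Z=W\cap S$. By Fact~\ref{arcs}(i), each $t_e\in W$ adds at least 2 to $\psi(W\setminus T)$, unless $t_e$ has degree 4 and $W$ meets its link in exactly two opposite vertices. In that case it adds $-1$, and we call it \emph{bad}. If the two vertices are the ends of $e$, assign the bad vertex to the red or black face on $e$. If they are the guards of $e$, assign it to the white face on $e$. Let $\beta_F$ be the number of bad vertices assigned to $F$.

For a red face $F$, let $m_F$ be the number of its two undeleted edges that have both ends in $Z$, and put $\phi_F=-3m_F-\beta_F$. For any other face, let $W_F=W\cap V(D_F)$, let $n_F$ be the number of vertices of $Z$ with a neighbor in $W_F$, and put $\phi_F=\psi(W_F)-3n_F-\beta_F$. A vertex of $F$ has two neighbors in $D_F$, and it forms a face with them. Hence
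\begin{equation}\label{split}
\psi(W)\ge5|Z|+\sum_F\phi_F+2\,|\{t\in W\cap T: t\text{ is not bad}\}|.
\end{equation}
We bound each $\phi_F$, writing $z=|Z\cap V(F)|$.

Let $F$ be red. Then $\phi_F=-6$ if $z=3$, $\phi_F\ge-3$ if $z=2$, and $\phi_F=0$ if $z\le1$. So $\phi_F\ge-3r_F(Z)$.

Let $F$ be white, and let $k=|W_F|$. If $k=0$, then $\phi_F=0$. Otherwise $\psi(W_F)=2k+3$, $n_F\le\min\{z,k+1\}$ and $\beta_F\le k$. If $z\le1$, this gives $\phi_F\ge4-3z>0$. If $z\ge2$, then every edge of $F$ has an end in $Z$, so $\beta_F=0$ and $\phi_F\ge1-z$. In all cases $\phi_F\ge-r_F(Z)$.

Let $F$ be black, and let $A$ be the set of outer vertices of $D_F$ in $W$. As $D_F$ is safe, $\psi(W_F)\ge\psi(A)$. An arc of $A$ of order $m$ guards $m$ edges and has $m+1$ neighbors on $F$, and different arcs have no common neighbor on $F$. Suppose $k$ of these $m+1$ neighbors are outside $Z$. Then the arc contributes $2m+3-3(m+1-k)=3k-m$ to $\psi(A)-3n_F$, while at least $m-2k$ of the edges it guards have both ends in $Z$. The same two statements hold if $A$ is the whole outer cycle, of length $m$, and $k$ vertices of $F$ are outside $Z$. Thus $3n_F-\psi(W_F)$ is at most the number of edges of $F$ that have both ends in $Z$ and a guard in $W_F$. The bad vertices assigned to $F$ come from edges that have both ends in $Z$ and no guard in $W_F$. So $-\phi_F$ is at most the number of edges of $F$ with both ends in $Z$.

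These bounds and~\eqref{split} give $\psi(W)\ge5|Z|-w(Z)$, which proves the claim when $|Z|\ge2$.

Let $|Z|\le1$. Then no bad vertex is assigned to a red or black face. Since the discs are sparse, $\phi_F\ge4-3|Z|$ whenever $W_F\neq\emptyset$, and $\phi_F=0$ for all other faces. If $W$ meets no disc, then no vertex is bad. So~\eqref{split} gives $\psi(W)\ge6$ if $|Z|=1$, and $\psi(W)\ge8$ if $Z=\emptyset$ and $W$ meets two discs. In the remaining case, $Z=\emptyset$, $W$ meets at most one disc, and no vertex is bad. Then $\psi(W)=5|W|$ if $W\subseteq T$, and otherwise $\psi(W)\ge\psi(W\setminus T)+2|W\cap T|\ge6$.
\qed

\medskip
\noindent{\bf Step 2}: Clusters.
\medskip

A \emph{cluster} is a triangulated polygon with red and white triangles, defined recursively. Its \emph{ports} are the boundary edges that lie on red triangles. A single red triangle is a cluster. Given a cluster with a port $ab$, we may add two vertices $p,q$, a white triangle $abp$ and a red triangle $bpq$, as in Figure~\ref{fig}(b). A cluster with $j$ red triangles has $j-1$ white triangles, $j+2$ ports and $2j+1$ vertices.

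The \emph{type} of a cluster is the cyclic sequence listing the number of boundary edges between each port and the next. A red triangle has type $(0,0,0)$. By growing at one of the two neighboring ports, we can replace any entry $k$ by $k+1,0$ or by $0,k+1$. We call this a \emph{split}.

For a cluster $K$ and $Z\subseteq V(K)$, define $w_K(Z)$ by the formula for $w(Z)$, summing over the triangles of $K$ and replacing $b(Z)$ by the number of boundary edges of $K$ with both ends in $Z$.

\begin{CLA}\label{cluster}
If $|Z|\ge2$, then $w_K(Z)\le5|Z|-6$.
\end{CLA}

\pf For a single red triangle, $w_K(Z)$ is 4 or 9, as $|Z|$ is 2 or 3. Now let $K$ arise from $K'$ by adding $p$ and $q$ at the port $ab$, and let $Z'=Z\setminus\{p,q\}$. The table gives $w_K(Z)-w_{K'}(Z')$, which is 0 if $Z=Z'$.
\[
\begin{array}{c|cccc}
Z\cap\{a,b\}&\emptyset&\{a\}&\{b\}&\{a,b\}\\ \hline
Z\setminus Z'=\{p\}&0&2&4&5\\
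Z\setminus Z'=\{q\}&0&0&4&4\\
Z\setminus Z'=\{p,q\}&4&6&9&10
\end{array}
\]
Every entry is at most $5|Z\setminus Z'|$, so induction applies if $|Z'|\ge2$. If $|Z'|=1$, then $w_{K'}(Z')=0$ and the entry is at most $5|Z\setminus Z'|-1=5|Z|-6$. If $Z'=\emptyset$, then $w_K(Z)=4$.
\qed

\medskip
\noindent{\bf Step 3}: The plane multigraph $M_d$.
\medskip

We construct plane multigraphs $M_0,M_1,\dots$ with a nonnegative integer label on each corner, that is, on each incidence of a vertex with a face. The \emph{size} of a face is twice its length plus the sum of its labels.

Let $M_0$ consist of two vertices joined by six parallel edges. Label the corners at each vertex $1,0,1,0,1,0$, in such a way that all six faces have size 5.

Given $M_{d-1}$, take a face of size 5. It is a digon, with label 1 at a vertex $x$ and label 0 at a vertex $y$. Put a new vertex $v$ inside it, and join $v$ to each of $x$ and $y$ by three parallel edges. This creates six faces $F_1,\dots,F_6$ in cyclic order around $v$. Here $F_1,F_4$ are triangles, $F_2,F_3$ are digons on $x$ and $v$, and $F_5,F_6$ are digons on $y$ and $v$. We obtain $M_d$ by labeling their corners as follows.
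\[
\begin{array}{c|cccccc}
&F_1&F_2&F_3&F_4&F_5&F_6\\ \hline
v&1&0&1&0&1&0\\
x&0&3&0&1&&\\
y&0&&&0&0&3\\ \hline
\text{size}&7&7&5&7&5&7
\end{array}
\]
The sequence $(1,0,1,0,1,0)$ arises from $(0,0,0)$ by three splits. The changes at $x$ and $y$ are also made by splits:
\[
(1)\to(2,0)\to(0,3,0)\to(0,3,0,1),\qquad (0)\to(0,1)\to(0,0,2)\to(0,0,3,0).
\]
Also, each vertex after the first has exactly six edges to earlier vertices. We therefore have the following.

\begin{FAC}\label{M}
The multigraph $M_d$ has $d+2$ vertices, $6(d+1)$ edges, $d+6$ faces of size 5 and $4d$ faces of size 7, and no other face. Any $k\ge1$ of its vertices span at most $6(k-1)$ edges. The labels around each vertex form the type of a cluster.
\end{FAC}

\noindent{\bf Step 4}: The frame $P_d$ and the graph $G$.
\medskip

Replace each vertex of $M_d$ by a cluster of the corresponding type. Its ports correspond, in cyclic order, to the edges at that vertex, and a corner with label $k$ corresponds to the $k$ boundary edges between two consecutive ports. Replace each edge of $M_d$ by a new vertex, called a \emph{connector}, joined to the ends of the two corresponding ports. Color the two triangles at each connector white. Every face of $M_d$ becomes a face bounded by a cycle whose length is the size of the original face; color it black. The result is a frame $P_d$ in which no edge lies on two white faces.

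\begin{CLA}\label{good}
The frame $P_d$ is good.
\end{CLA}

\pf Let $|Z|\ge2$. Consider a connector $v$ and one of its ports $ab$. If $v\notin Z$, then the triangle $vab$ and the edges $va,vb$ contribute 1 to $w(Z)$ when $a,b\in Z$, and 0 otherwise. This is the contribution of the boundary edge $ab$ to $w_K$, where $K$ is its cluster. If $v\in Z$, they contribute an additional 0, 2 or 3, as $|Z\cap\{a,b\}|$ is 0, 1 or 2. Let $g(v)$ be the sum of these additional amounts over the two ports of $v$. Then
\[
5|Z|-w(Z)=\sum_{\text{clusters }K}\big(5|Z\cap V(K)|-w_K(Z\cap V(K))\big)+\sum_{\text{connectors }v\in Z}\big(5-g(v)\big).
\]
Let $k$ be the number of clusters that meet $Z$ in at least two vertices. By Claim~\ref{cluster}, each of them contributes at least 6, and every other cluster contributes $5|Z\cap V(K)|$. A connector contributes at least $-1$, and its contribution is negative only if it joins two of those $k$ clusters. If $k\ge1$, then the total is at least $6k-6(k-1)=6$ by Fact~\ref{M}.

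If $k=0$, then $g(v)\le4$ for every connector $v\in Z$. So the total is at least 6 if $Z$ meets a cluster, and it equals $5|Z|$ otherwise.
\qed

\medskip

The clusters have $12(d+1)$ ports in all. So $P_d$ has $12(d+1)-2(d+2)=10d+8$ red faces, and $(10d+8)-(d+2)+12(d+1)=21d+18$ white faces. Hence
\begin{eqnarray*}
|S|&=&2(10d+8)+(d+2)+6(d+1)=27d+24,\\
|T|&=&3(21d+18)=63d+54.
\end{eqnarray*}

By Lemma~\ref{collar}, there are safe discs of orders 10 and 11 with an outer 5-cycle, and one of order 15 with an outer 7-cycle. Repeating Lemma~\ref{collar}(a) gives a safe disc of order $10+5i$ with an outer 5-cycle, for every $i\ge0$. If we use the discs of orders 10 and 15 in all black faces, then $G(P_d)$ has order
\[
(27d+24)+(63d+54)+3(21d+18)+10(d+6)+15\cdot4d=223d+192.
\]
In general, write $n-(223d+192)=5i+j$ with $0\le j\le4$. Use the disc of order $10+5i$ in one pentagon and the disc of order 11 in $j$ other pentagons, leaving the remaining discs unchanged. Let $G$ be the resulting triangulation of order $n$.

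By Claims~\ref{key} and~\ref{good}, $G$ is sparse, so it is $\frac32$-tough by Lemma~\ref{tough}. All vertices outside $T$ have degree at least 4. So $G$ has exactly $2(10d+8)=20d+16$ vertices of degree 3. The components of $G-(S\cup T)$ are the discs $D_F$, and $\ell(D_F)$ is the length of $F$, which is odd. Thus
\begin{eqnarray*}
\delta(S,T)&=&2|S|-2|T|+\sum_F(\ell(D_F)-1)\\
&=&2(27d+24)-2(63d+54)+2(21d+18)+4(d+6)+6\cdot4d\;=\;-2d.
\end{eqnarray*}
Theorem~\ref{tutte} gives $\df(G)\ge d$. Theorem~\ref{lower}(i), whose proof does not use this section, gives $\df(G)\le d$. This proves Theorem~\ref{main}.
\qed

\section{Proof of Theorem~\ref{lower}}

Following~\cite{HMSY}, we obtain a cutset from an extremal pair $(S,T)$ and a maximum matching among its small components. We then combine the resulting inequality with Euler's formula by discharging.

Choose $(S,T)$ as in Lemma~\ref{barrier}, so that $\delta(S,T)=-2d$, and let $U=V(G)\setminus(S\cup T)$. The letter $D$ always denotes a component of $G[U]$. A \emph{terminal} is a vertex of $U$ with a neighbor in $T$. By Lemma~\ref{barrier}, $D$ has exactly $\ell(D)$ terminals, and even components have none. For $t\in T$, let $j(t)=e_G(t,U)$, so that $\sum_tj(t)=\sum_D\ell(D)$.

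A \emph{side} is a face of $G$ together with one of its edges that has both ends in $S$. Let $v$ be the third vertex of that face. The \emph{owner} of the side is $v$ if $v\in T$, the component containing $v$ if $v\in U$, and the face itself if $v\in S$. Faces with all three vertices in $S$ are \emph{$S$-faces}, and $f_S$ denotes their number. The \emph{objects} are the vertices of $T$, the components $D$ and the $S$-faces. Let $\sigma(o)$ be the number of sides owned by an object $o$.

The neighbors in $U$ of a vertex $t\in T$ are pairwise nonadjacent. So $\deg_G(t)=2j(t)+\sigma(t)$, and $t$ has $j(t)+\sigma(t)\ge2$ neighbors in $S$. We have $T\neq\emptyset$ because $\delta(S,T)<0$, and thus $|S|\ge2$. The equation $\delta(S,T)=-2d$ reads $2d=2|T|-2|S|-\sum_{D\text{ odd}}(\ell(D)-1)$. Hence $|T|\ge3$ and
\begin{equation}\label{E1}
2d\le2|T|-2|S|-\sum_D(\ell(D)-1).
\end{equation}

\begin{CLA}\label{euler}
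We have
\begin{equation}\label{E2}
4\le2|S|-\sum_{t\in T}\big(2j(t)+\sigma(t)-2\big)-f_S-\sum_D(\sigma(D)-2).
\end{equation}
\end{CLA}

\pf At least one face of the plane graph $D$ is not a face of $G$, so $f(V(D))\le e(D)-n(D)+1$. A face of $G$ that contains an edge of $D$ contains one or three such edges. So there are $2e(D)-2f(V(D))\ge2n(D)-2$ such faces, and by Lemma~\ref{barrier} none of them meets $T$. Every other face meets $T$ in one vertex, is an $S$-face, or is the face of a side owned by a component. Therefore
\[
2n(G)-4\ge\sum_{t\in T}\deg_G(t)+f_S+\sum_D\big(\sigma(D)+2n(D)-2\big),
\]
which is~\eqref{E2}.
\qed

\medskip

Call $D$ \emph{small} if $\ell(D)=1$, or if $\ell(D)=3$ and $D$ is a triangle. Let $H$ be the multigraph whose vertices are the small components. Its edges are the vertices $t\in T$ with $j(t)=2$ that are adjacent to two small components, and such a $t$ joins those two components. Take $X\subseteq V(H)$ as in Theorem~\ref{berge}. The letter $Q$ always denotes a component of $H-X$.

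\begin{CLA}\label{cut}
We have
\begin{equation}\label{E3}
0\le2|S|-3|T|+\sum_D(2\ell(D)-3)+\sum_Q\lceil n(Q)/2\rceil .
\end{equation}
\end{CLA}

\pf Let $M\subseteq T$ be a maximum matching of $H$. Let $W$ consist of $S$, $M$ and the following terminals.
\begin{enumerate}[(i)]
\item From a small component, take all terminals but one. If the component is covered by $M$, the omitted terminal is the one adjacent to $M$.
\item From any other component that has a nonterminal vertex, take all terminals.
\item Each remaining component has an odd number of vertices, all of them terminals, and is neither a single vertex nor a triangle. By planarity it is not complete. Take all its vertices except two nonadjacent ones.
\end{enumerate}
The vertices of $T\setminus M$ lie in distinct components of $G-W$. Each of the $2|M|$ covered small components, and each component in (ii), leaves a further component of $G-W$ that avoids $T$. So if (ii) applies to $h$ components, then $c(G-W)\ge|T|+|M|+h\ge3$. By toughness,
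\[
0\le2|W|-3c(G-W)\le2|S|-3|T|+\sum_D(2\ell(D)-3)+n(H)-|M|.
\]
Finally, $n(H)-|M|=\sum_Q\lceil n(Q)/2\rceil$ by the choice of $X$.
\qed

\begin{CLA}\label{oneedge}
Let $A\subseteq V(G)\setminus S$, and suppose that exactly one edge of $G-S$ joins a vertex $u\in A$ to a vertex $t\notin A$. Then some side has its third vertex in $A$. If there is only one such side, with edge $xy$, then every vertex outside $A\cup\{x,y,t\}$ that has a neighbor in $A$ has all its neighbors in $A$.
\end{CLA}

\pf Let $uts$ and $uts'$ be the two faces on $ut$. Then $s\neq s'$, and $s,s'\in S$, as otherwise a second edge of $G-S$ would leave $A$. Let $\mathcal F$ be the set of faces with exactly one vertex in $A$. It consists of $uts$, $uts'$ and the faces of the sides with third vertex in $A$. For $v\notin A$, the faces of $\mathcal F$ at $v$ correspond to the edges of the link of $v$ with exactly one end in $A$, so their number is even. Hence each of $s$ and $s'$ lies on a side with third vertex in $A$. If there is only one such side, then $\{x,y\}=\{s,s'\}$. In that case no vertex outside $A\cup\{x,y,t\}$ lies on a face of $\mathcal F$, so its link is contained in $A$ or disjoint from $A$.
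\qed

\medskip

A \emph{leaf} is a vertex $v\in T$ with $j(v)=\sigma(v)=1$; it has degree 3. The edge of the side owned by $v$ belongs to exactly one other side, and we say that $v$ \emph{points to} the owner of that other side. Let $\rho(o)\le\sigma(o)$ be the number of leaves pointing to an object $o$.

\begin{CLA}\label{point}
If $t\in T$ has degree 3, then $\rho(t)=0$. If $\ell(D)=1$, then $4\sigma(D)-2\rho(D)\ge4$.
\end{CLA}

\pf Let $v$ be a leaf with neighbors $x,y\in S$ and $p\in U$. Suppose $v$ points to a vertex $t\in T$ whose only neighbors are $x,y,q$. Then $G-\{x,y,p,q\}$ has $v$ and $t$ as isolated vertices, and it has a third component because $|T|\ge3$. This contradicts $\frac32$-toughness.

Now let $\ell(D)=1$, and let $t$ be the neighbor of $D$ in $T$. By Claim~\ref{oneedge}, $\sigma(D)\ge1$. The required inequality holds unless $\sigma(D)=\rho(D)=1$, so suppose that $\sigma(D)=1$ and $v$ points to $D$. By Claim~\ref{oneedge}, the component $D'$ of $G-\{x,y,t\}$ that contains $D$ consists of $D$ and possibly some vertices of $S$. If $v=t$, then $\{x,y\}$ separates $V(D')\cup\{v\}$ from the rest of $T$, which is impossible. So $v\neq t$ and $p\notin V(D')$. Then $G-\{x,y,t,p\}$ has the components $D'$ and $v$, and a third one meeting $T$. This again contradicts $\frac32$-toughness.
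\qed

\medskip

Add \eqref{E1}, \eqref{E2} and \eqref{E3} with multipliers 10, 4 and 6. The terms in $|S|$ cancel, and with $\sum_D\ell(D)=\sum_tj(t)$ we get
\begin{equation}\label{charge}
20d+16\le\sum_{t\in T}\big(10-6j(t)-4\sigma(t)\big)-4f_S-4\sum_D\sigma(D)+6\sum_Q\lceil n(Q)/2\rceil .
\end{equation}
Give each $t\in T$ the charge $10-6j(t)-4\sigma(t)$, each $S$-face the charge $-4$, each $D$ the charge $-4\sigma(D)$, and each $Q$ the charge $6\lceil n(Q)/2\rceil$. Let $\partial(Q)$ be the number of edges of $G$ that join a component in $V(Q)$ to a vertex of $T\setminus E(Q)$. We move charge by two rules.
\begin{enumerate}[(R1)]
\item Each $Q$ sends 2 along each of these $\partial(Q)$ edges to its end in $T$.
\item Each leaf sends 2 to the object to which it points.
\end{enumerate}

\begin{CLA}\label{Q}
For each $Q$, the total final charge of $Q$ and of the objects in $V(Q)\cup E(Q)$ is at most 0.
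\end{CLA}

\pf Let $r=n(Q)$, let $\varepsilon\in\{0,1\}$ be the parity of $r$, and let $r_1$ be the number of $D\in V(Q)$ with $\ell(D)=1$. Counting terminals gives $3r-2r_1=2e(Q)+\partial(Q)$, so $\partial(Q)\equiv\varepsilon\pmod2$. Let $\lambda$ be the sum of $4\sigma(o)-2\rho(o)$ over all $o\in V(Q)\cup E(Q)$. The total in question equals
\[
3r+3\varepsilon-2e(Q)-2\partial(Q)-\lambda=3\varepsilon-\partial(Q)+2r_1-\lambda .
\]
Each summand of $\lambda$ is at least $2\sigma(o)$, and $\lambda\ge4r_1$ by Claim~\ref{point}. So the total can be positive only if $\varepsilon=\partial(Q)=1$ and $r_1=0$. In that case, apply Claim~\ref{oneedge} to the set consisting of $E(Q)$ and the vertices of the components in $V(Q)$. It shows that some object in $V(Q)\cup E(Q)$ owns a side. Then $\lambda\ge2$, and the total is at most 0.
\qed

\medskip

Consider now the objects not covered by Claim~\ref{Q}. A component $D$ ends with $2\rho-4\sigma\le0$, and an $S$-face ends with $2\rho-4$. For $t\in T$ there are four cases.
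\begin{itemize}
\item If $j\ge3$, then $t$ ends with at most $10-4j<0$.
\item If $j=2$, then $t$ is not an edge of $H-X$, so it receives at most 2 by (R1). It ends with at most $2\rho-4\sigma\le0$.
\item If $j=1$ and $\sigma=1$, then $\rho=0$ by Claim~\ref{point}, and $t$ ends with at most 0. If $j=1$ and $\sigma\ge2$, then $t$ ends with at most $6-4\sigma+2\rho$.
\item If $j=0$, then $\sigma\ge 3$ and $t$ ends with $10-4\sigma+2\rho$. Here $\rho=0$ if $\sigma=3$, by Claim~\ref{point}.
\end{itemize}
So each of these objects ends with charge at most 2, and its charge is positive only if it is
\begin{enumerate}[(a)]
\item an $S$-face with $\rho=3$;
\item a vertex of $T$ with $j=1$ and $\sigma=\rho=2$; or
\item a vertex of $T$ with $j=0$ and $\sigma=\rho=4$.
\end{enumerate}
Let $N$ be the number of objects of these three kinds. By~\eqref{charge}, $N\ge10d+8$. Each of them owns two sides whose edges share an end, and the two leaves across these edges form a close pair. A leaf points to only one object, so these $N$ pairs are disjoint. This proves (i).

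For (ii), add \eqref{E1}, \eqref{E2} and \eqref{E3} with multipliers 26, 7 and 20 to the inequality $-2n(G)\le-2|S|-2|T|-2\sum_D\ell(D)$. This gives
\[
52d+28-2n(G)\le\sum_{t\in T}\big(4-2j(t)-7\sigma(t)\big)-7f_S-\sum_D\big(20+7\sigma(D)\big)+20\sum_Q\lceil n(Q)/2\rceil .
\]
The last two terms together are at most 0, and so is every summand of the first sum. A leaf contributes $-5$ to the first sum. Hence an object of kind (a), (b) or (c), together with the leaves pointing to it, contributes $-7-15$, $-12-10$ or $-24-20$, respectively. The right side is therefore at most $-22N$. Thus $2n(G)\ge52d+28+22(10d+8)=272d+204$, which proves (ii).
\qed

\section{Proof of Theorem~\ref{short}}

We use recursive substitution, the standard method for bounding shortness exponents (see~\cite{HO,Ka}). Here it is applied to vertices of degree 4 as well as to vertices of degree 3.

\medskip
\noindent{\bf Step 1}: The frame $P^*$.
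\medskip

Take a cluster $K$ with six red triangles. It is bounded by a 13-cycle. Outside $K$, draw the square of a path $z_1\dots z_9$, which is a triangulated 9-gon with faces $z_{i-1}z_iz_{i+1}$ for $2\le i\le8$. Triangulate the annulus between the two polygons by 22 edges joining them, so that $z_1,z_2,z_8,z_9$ each have three neighbors in $K$ and every other $z_i$ has two. Then $z_1$ and $z_9$ have degree 5, the other $z_i$ have degree 6, and each vertex of $K$ is adjacent to at most two of the $z_i$. Color all new faces white. This gives a frame $P^*$ with 22 vertices, 60 edges, 6 red faces and 34 white faces.

\begin{CLA}\label{goodstar}
The frame $P^*$ is good.
\end{CLA}

\pf Let $|Z|\ge2$, $Z_0=Z\cap V(K)$ and $R=Z\setminus Z_0$. We have $w(Z_0)=w_K(Z_0)$. Adding $R$ to $Z_0$ raises each $r_F$ by at most $|R\cap V(F)|$, and it raises $r_F$ by one less than this when $F=z_{i-1}z_iz_{i+1}$ and $z_i\in R$. So
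\[
w(Z)-w(Z_0)\le\sum_{z\in R}\deg_{P^*}(z)-|R\setminus\{z_1,z_9\}|=5|R|,
\]
and Claim~\ref{cluster} finishes the case $|Z_0|\ge2$. If $|Z_0|\le1$, then the red faces contribute nothing. Also $e(Z)\le2|Z|-3$, since $R$ induces an outerplanar graph and a vertex of $K$ has at most two neighbors in $R$. Hence $w(Z)\le2e(Z)\le4|Z|-6$.
\qed

\medskip
\noindent{\bf Step 2}: The discs $J_k^\ell$ and $D_k^\ell$.
\medskip

Let $G^*=G(P^*)$. The graph $G^*-T$ has $22+3\cdot34=124$ vertices. For each of the 60 vertices $t\in T$, it has a face bounded by the link $C_t$ of $t$. Each $C_t$ is an induced cycle of length 3 or 4, and both lengths occur.

For $\ell\in\{3,4\}$, let $J_0^\ell$ be the wheel with a rim of length $\ell$. Once $J_k^\ell$ is defined, let $D_k^\ell=(J_k^\ell)^+$, and call $V(J_k^\ell)$ the \emph{interior} of $D_k^\ell$. For $k\ge1$, the disc $J_k^\ell$ is obtained from $G^*-T$ as follows. Choose a cycle $C_{t_0}$ of length $\ell$ as the outer cycle. Fill each of the other 59 cycles $C_t$ with a copy $D_t$ of $D_{k-1}^{n(C_t)}$, identifying the outer cycle of $D_t$ with $C_t$.

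\begin{CLA}
Every $J_k^\ell$ is sparse, and every $D_k^\ell$ is safe.
\end{CLA}

\pf The case $k=0$ is in Lemma~\ref{collar}(b) and its proof. Let $k\ge1$. By Lemma~\ref{collar}(d), it suffices to show that $J_k^\ell$ is sparse. Let $W\subseteq V(J_k^\ell)$ with $|W|\ge2$, and let $W_0=W\cap V(G^*-T)$. Then
\[
\psi(W)=\psi(W_0)+\sum_{t\ne t_0}\big(\psi(W\cap V(D_t))-\psi(W\cap V(C_t))\big),
\]
and $\psi(W_0)$ has the same value in $G^*$. By induction each $D_t$ is safe, so each summand is nonnegative. If $|W_0|\ge2$, then $\psi(W_0)\ge6$ by Claims~\ref{key} and~\ref{goodstar}. If $|W_0|=1$, then $W$ meets the interior of some $D_t$, and the corresponding summand is at least 1 because $D_t$ is sparse. If $W_0=\emptyset$, then either $W$ lies in one $D_t$, or two summands are at least 5. In each case $\psi(W)\ge6$.
\qed

\medskip

Let $G=J_k^3$, regarded as a plane triangulation. Counting the outer face can only increase $\psi$, so $G$ is $\frac32$-tough by Lemma~\ref{tough}. Clearly $n(G)\ge59^k$.

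Consider a copy $J$ of $J_i^\ell$, with $i\ge1$, that occurs in the construction of $G$. Its 60 \emph{regions} are the interiors of its 59 discs $D_t$ and the set $V(G)\setminus V(J)$.

\begin{CLA}\label{regions}
A cycle $\Gamma$ of $G$ meets at most 56 regions of $J$.
\end{CLA}

\pf Suppose $\Gamma$ meets $m\ge2$ regions. Then it contains $m$ internally disjoint paths, each joining two different regions and having all its internal vertices in $G^*-T$. No edge joins two regions, and each vertex of a triangle $D_F$ lies on only one cycle $C_t$. So each of these paths uses one of the 22 vertices of $S$, or two vertices of one of the 34 triangles $D_F$. Thus $m\le22+34$.
\qed

\medskip

Let $\Gamma$ be a cycle of $G$. We show by induction on $i$ that if $\Gamma$ is not contained in a given copy of $J_i^\ell$, then it has at most $8\cdot55^i-3$ vertices in that copy. For $i=0$, the copy has at most 5 vertices. For $i\ge1$, the cycle meets the outer region, so by Claim~\ref{regions} it meets at most 55 of the other regions. It therefore has at most $124+55(8\cdot55^{i-1}-3)\le8\cdot55^i-3$ vertices in the copy.

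Now take a copy of some $J_i^\ell$ that contains $\Gamma$, with $i$ least. Then $\Gamma$ has length at most 5 if $i=0$, and at most $124+59(8\cdot55^{i-1}-3)\le9\cdot55^k$ otherwise.

Finally, by Claim~\ref{regions} with $J=G$, the cycle $\Gamma$ misses the interior of some copy of $D_{k-1}^\ell$. Take a vertex of an innermost wheel in this copy. Every path from it to $\Gamma$ meets the $k$ disjoint outer cycles of the nested discs that surround it. So its distance from $\Gamma$ is at least $k$. This proves Theorem~\ref{short}.
\qed

\end{document}
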